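# The finite-interval representation of the Rosenblatt process without cumulants or regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tudor proved that the Rosenblatt process has the law of a double Wiener–Itô integral over a finite interval. The known proofs compare cumulants of all orders, or approximate the singular kernels and pass to a limit. We show that the theorem follows directly from one covariance identity. The argument gives almost sure equality, for Hermite processes of all orders at once. We also give short proofs of Tudor's two theorems on the resulting stochastic calculus, correcting the formula for the cube.

## 1. Introduction

Fix $H\in(\frac12,1)$ and $T>0$. Let $W$ be a two-sided Brownian motion. The Rosenblatt process is
$$Z_t=c\int_{\mathbb R^2}\Big(\int_0^t(u-y_1)_+^{\frac H2-1}(u-y_2)_+^{\frac H2-1}du\Big)dW_{y_1}dW_{y_2},$$
where $c>0$ is chosen so that $EZ_1^2=1$. Put $H'=(H+1)/2$. The Volterra kernel $K^{H'}$ of fractional Brownian motion satisfies
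$$\partial_uK^{H'}(u,y)=\Big(\frac{HH'}{\beta(\frac H2,1-H)}\Big)^{1/2}\Big(\frac uy\Big)^{\frac H2}(u-y)^{\frac H2-1},\qquad 0<y<u,$$
where $\beta$ is the beta function. The central result of [11], on which its stochastic calculus is built, is the following.

**Theorem 1** (Tudor [11, Proposition 1]). *Let $d(H)=\frac1{H+1}\big(\frac{2(2H-1)}{H}\big)^{1/2}$ and let $B$ be a Brownian motion. Then $(Z_t)_{t\in[0,T]}$ has the same finite-dimensional distributions as*
$$d(H)\int_0^t\!\!\int_0^t\Big(\int_{y_1\vee y_2}^t\partial_uK^{H'}(u,y_1)\,\partial_uK^{H'}(u,y_2)\,du\Big)dB_{y_1}dB_{y_2}.\tag{1}$$

### Previous proofs

* Tudor computes the cumulants of every order for linear combinations of the values of each process. He then uses the fact that laws in the second Wiener chaos are determined by their cumulants.
* Pipiras and Taqqu [9] give the simplest proof I know of, and it covers Hermite processes of every order. They regularize the kernel and apply a stochastic Fubini theorem, which gives the time integral of a Hermite polynomial of a Gaussian process. They change the representation of that Gaussian process and then remove the regularization. Bai and Taqqu [3, Theorem A.1] extend this to joint laws for different orders.
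* Nourdin, Nualart and Tudor [6, Section 2] construct Hermite processes as $L^2$ limits of discrete functionals of fractional Brownian motion. They identify the law through the non-central limit theorem.

### What is new

Each of the two kernels is an integral in $u$ of the tensor square of a function that is not in $L^2$. This is the reason for the approximations above. Our observation is that a single unitary operator carries one family of functions to the other *weakly, for almost every $u$*. This is an identity between numbers, so it can be raised to any power, and the theorem follows.

The proof, which is all of Section 2, needs no cumulants, moment problem, approximating processes, stochastic Fubini theorem or convergence estimate. Its only computation is the covariance identity already needed for fractional Brownian motion. It yields an almost sure identity. Such a coupling is implicit in the approximation arguments, so what I claim as new is the proof.

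The tools are classical. Unitary changes of the noise are standard [5], and the Fourier transform is used in this way in [10]. Testing the kernel against $h^{\otimes q}$ is the $S$-transform computation of [1, Lemma 2.4].

Sections 3 and 4 reprove Theorems 2 and 3 of [11]. They are not needed for Theorem 1.

## 2. Proof of the representation

All function spaces are real. We write $\langle f,g\rangle=\int fg$ whenever the integrand is nonnegative or integrable. We use two textbook facts [5, 7].

* The tensors $h^{\otimes q}$, $h\in L^2$, span a dense subspace of the symmetric square-integrable functions of $q$ variables.
* The multiple integral $I_q^W$ is linear, with $E\,I_q^W(f)^2=q!\|f\|^2$ for symmetric $f$. If $\|h\|=1$, then $I_q^W(h^{\otimes q})=\mathrm{He}_q(W(h))$. Here $W(h)=\int h\,dW$ and $\mathrm{He}_q$ is the monic Hermite polynomial.

Fix $0<a<\frac12$ and put $b=\beta(a,1-2a)$. For $0<u\le T$ define
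$$m_u(y)=b^{-1/2}(u-y)^{a-1}1_{\{y<u\}},\qquad k_u(y)=b^{-1/2}(u/y)^a(u-y)^{a-1}1_{\{0<y<u\}}.$$
The covariance identity is
$$\langle m_u,m_v\rangle=\langle k_u,k_v\rangle=|u-v|^{2a-1},\qquad u\ne v.\tag{2}$$
To check it, let $u<v$ and start from $b=\int_0^1z^{a-1}(1-z)^{-2a}dz$. The substitution $z=\frac{u-y}{v-y}$ turns this integral into $b\,(v-u)^{1-2a}\langle m_u,m_v\rangle$. The substitution $z=\frac{v(u-y)}{u(v-y)}$ turns it into $b\,(v-u)^{1-2a}\langle k_u,k_v\rangle$.

Call an integer $q\ge1$ *admissible* if $q(1-2a)<1$. In particular $q=1$ is admissible. For admissible $q$ and bounded measurable $\varphi$ on $[0,T]$, define functions on $\mathbb R^q$ by
$$M_q\varphi=\int_0^T\varphi(u)\,m_u^{\otimes q}\,du,\qquad K_q\varphi=\int_0^T\varphi(u)\,k_u^{\otimes q}\,du.$$
By (2) and Fubini's theorem, applied first to $|\varphi|$, these integrals converge almost everywhere and
$$\|M_q\varphi\|^2=\|K_q\varphi\|^2=\int_0^T\!\!\int_0^T\varphi(u)\varphi(v)|u-v|^{q(2a-1)}du\,dv<\infty.\tag{3}$$
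For $h\in L^2(\mathbb R)$ we also have
$$\langle M_q\varphi,h^{\otimes q}\rangle=\int_0^T\varphi(u)\langle m_u,h\rangle^q\,du,\qquad\langle K_q\varphi,h^{\otimes q}\rangle=\int_0^T\varphi(u)\langle k_u,h\rangle^q\,du.\tag{4}$$
Here Fubini's theorem applies because $\langle M_q1,|h|^{\otimes q}\rangle$ and $\langle K_q1,|h|^{\otimes q}\rangle$ are finite by (3). In particular $\langle m_u,h\rangle$ and $\langle k_u,h\rangle$ exist for almost every $u$ and are integrable in $u$.

**Theorem 1′.** *There is a Brownian motion $B$, on the same probability space as $W$, such that for every admissible $q$ and every bounded measurable $\varphi$,*
$$I_q^W(M_q\varphi)=I_q^B(K_q\varphi)\quad\text{almost surely.}$$

**Proof.** By (3) with $q=1$, the map $K_1\varphi\mapsto M_1\varphi$ is a well-defined linear isometry between two subspaces of $L^2(\mathbb R)$. Both subspaces consist of functions vanishing on $(T,\infty)$, so both orthogonal complements are separable and infinite-dimensional. The map therefore extends to a unitary operator $U$ on $L^2(\mathbb R)$.

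Fix $h\in L^2(\mathbb R)$. We have $\langle M_1\varphi,Uh\rangle=\langle K_1\varphi,h\rangle$ for every bounded $\varphi$. By (4) with $q=1$, this means
$$\langle m_u,Uh\rangle=\langle k_u,h\rangle\quad\text{for almost every }u.$$
Raise this to the power $q$ and integrate against $\varphi$. By (4),
$$\langle M_q\varphi,(Uh)^{\otimes q}\rangle=\langle K_q\varphi,h^{\otimes q}\rangle=\langle U^{\otimes q}K_q\varphi,(Uh)^{\otimes q}\rangle.$$
Since $Uh$ is arbitrary and the kernels are symmetric, $M_q\varphi=U^{\otimes q}K_q\varphi$.

Let $B_t=W(U1_{[0,t]})$. This centered Gaussian process has covariance $s\wedge t$, so its continuous version is a Brownian motion, and $B(h)=W(Uh)$. For symmetric $f\in L^2([0,T]^q)$ we have $I_q^B(f)=I_q^W(U^{\otimes q}f)$, because both sides equal $\mathrm{He}_q(W(Uh))$ when $f=h^{\otimes q}$ and $\|h\|=1$. Take $f=K_q\varphi$. ∎

**Proof of Theorem 1.** Take $a=H/2$, $q=2$ and $\varphi=1_{[0,t]}$. The order $q=2$ is admissible because $H>\frac12$. Put
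$$\kappa=\sqrt{H(2H-1)/2}.$$
By (3), $I_2^W(M_21_{[0,t]})$ has variance $t^{2H}/\kappa^2$, so $Z_t=\kappa I_2^W(M_21_{[0,t]})$. Also $\partial_uK^{H'}(u,\cdot)=\sqrt{HH'}\,k_u$ and $d(H)HH'=\kappa$, so (1) is $\kappa I_2^B(K_21_{[0,t]})$. For the Brownian motion of Theorem 1′, which does not depend on $t$, the two agree almost surely at each $t$. Hence they have the same finite-dimensional distributions. ∎

Taking $a=\frac12-\frac{1-H}q$ gives the representation of the Hermite process of order $q$ and index $H$. Since $B$ does not depend on $q$, for fixed $a$ we also obtain the equality of joint laws across orders.

## 3. Forward and Skorohod integrals

From now on $a=H/2$, and we work with version (1):
$$Z_t=I_2(f_t),\qquad f_t=\kappa\int_0^{t\wedge T}k_u^{\otimes2}\,du.$$
Multiple integrals $I_n$, the Malliavin derivative $D$ and the divergence $\delta$ refer to $B$ on $[0,T]$. The multiple integral of a nonsymmetric kernel is that of its symmetrization. Let $\mathbb L^{2,2}=L^2([0,T];\mathbb D^{2,2})$. We use three standard facts [7, 8].

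**(a)** The double divergence $\delta^2$ is bounded from $L^2([0,T]^2;\mathbb D^{2,2})$ to $L^2(\Omega)$.

**(b)** For $h\in L^2([0,T]^{n+2})$, the double divergence of $(y_1,y_2)\mapsto I_n(h(\cdot,y_1,y_2))$ is $I_{n+2}(h)$.

**(c)** For $F\in\mathbb D^{2,2}$ and symmetric $f\in L^2([0,T]^2)$,
$$FI_2(f)=\delta^2(Ff)+2\int_0^TD_yF\;I_1(f(\cdot,y))\,dy-\langle D^2F,f\rangle.$$

For smooth $F$ and $f=h^{\otimes2}$, (c) is the rule $\delta(Fh)=FB(h)-\langle DF,h\rangle$ applied twice. The general case follows because each term is a bounded bilinear map into $L^1(\Omega)$.

Tudor's Skorohod integral is
$$J(g)=\int_0^Tg_s\,\delta Z_s:=\kappa\,\delta^2(K_2g).$$
Using $2|\varphi(u)\varphi(v)|\le\varphi(u)^2+\varphi(v)^2$ in the computation (3) gives $\|K_2\varphi\|\le C|A|^{H-1/2}\|\varphi\|_{L^2}$ for any $\varphi\in L^2$ supported in an interval $A$. Expanding in an orthonormal basis gives the same bound for $\mathbb D^{2,2}$-valued functions. So by (a),
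$$\|J(g)\|_{L^2(\Omega)}\le C|A|^{H-1/2}\|g\|_{\mathbb L^{2,2}}\quad\text{if }g\text{ is supported in }A.\tag{5}$$

The traces $\mathrm{Tr}^{(1)}$ and $\mathrm{Tr}^{(2)}$ of $g$ are defined as the limits in probability, as $\varepsilon\downarrow0$, of
$$T^1_\varepsilon=\frac1\varepsilon\int_0^T\!\!\int_0^TD_yg_s\;I_1\big((f_{s+\varepsilon}-f_s)(\cdot,y)\big)\,dy\,ds,\qquad T^2_\varepsilon=\frac1\varepsilon\int_0^T\langle D^2g_s,f_{s+\varepsilon}-f_s\rangle\,ds.$$

**Theorem 2** ([11, Theorem 2]). *If $g\in\mathbb L^{2,2}$ has both traces, then its forward integral exists as a limit in probability, and*
$$\int_0^Tg_s\,d^-Z_s:=\lim_{\varepsilon\downarrow0}\int_0^Tg_s\frac{Z_{s+\varepsilon}-Z_s}\varepsilon\,ds=\int_0^Tg_s\,\delta Z_s+2\,\mathrm{Tr}^{(1)}-\mathrm{Tr}^{(2)}.$$

The additional integrability hypothesis in [11] is not needed.

**Proof.** Extend $g$ by zero and put $g^\varepsilon_u=\frac1\varepsilon\int_0^\varepsilon g_{u-r}\,dr$. By Fubini's theorem,
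$$\frac1\varepsilon\int_0^Tg_s(f_{s+\varepsilon}-f_s)\,ds=\kappa K_2g^\varepsilon.$$
Apply (c) with $F=g_s$ and $f=(f_{s+\varepsilon}-f_s)/\varepsilon$, and integrate in $s$. By (a), $\delta^2$ commutes with this integral, so
$$\int_0^Tg_s\frac{Z_{s+\varepsilon}-Z_s}\varepsilon\,ds=J(g^\varepsilon)+2T_\varepsilon^1-T_\varepsilon^2.$$
Translations are continuous in $L^2(\mathbb R;\mathbb D^{2,2})$, so $g^\varepsilon\to g$ in $\mathbb L^{2,2}$. By (5), $J(g^\varepsilon)\to J(g)$ in $L^2(\Omega)$. ∎

We have stopped $Z$ at time $T$. If $Z$ is allowed to run past $T$, the same proof applies on $[0,T+1]$.

**Remark (uniformity in time).** Replace $g$ by $g1_{[0,t]}$. If the traces converge uniformly in $t$ in probability, then so does the forward integral, because the term $R_\varepsilon(t)=J((g1_{[0,t]})^\varepsilon)$ always converges uniformly.

Indeed, $R_\varepsilon$ is an indefinite Lebesgue integral, hence continuous. Its increment $R_\varepsilon(A)$ over an interval $A$ is an average of values of $J$ on translates of $g1_A$. So it converges in $L^2(\Omega)$, and by (5) its norm is at most $C|A|^{H-1/2}\|g1_A\|_{\mathbb L^{2,2}}$. Let $\mathcal D_n$ be the $n$th dyadic partition of $[0,T]$. Binary expansion of $t/T$ gives
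$$\Big\|\sup_t|R_\varepsilon(t)-R_\eta(t)|\Big\|_2\le\sum_{n\ge0}\Big(\sum_{A\in\mathcal D_n}\|R_\varepsilon(A)-R_\eta(A)\|_2^2\Big)^{1/2}.$$
The $n$th term tends to $0$ as $\varepsilon,\eta\to0$ and is at most $C'2^{-n(H-1/2)}\|g\|_{\mathbb L^{2,2}}$. Hence the sum tends to $0$.

## 4. The Itô formulas for the square and the cube

Tudor obtains these formulas by computing the traces through a series of limits. Itô formulas for much larger classes of functions were later proved by Arras [1, 2] and by Čoupek, Duncan and Pasik-Duncan [4], using $S$-transforms and forward integrals. For the square and the cube no limit is needed. It is enough to split a multiple time integral according to which variable is largest.

Let $t\in[0,T]$, $\rho(u,v)=|u-v|^{H-1}$ and $\Delta_t=\{(u,w,v):0<u<v<t,\ 0<w<v\}$. Define
$$\begin{aligned}
S_t(g)&=\kappa^2\,\delta^2\Big(\iint_{0<u<v<t}g_v\,\rho(u,v)\,k_u\otimes k_v\,du\,dv\Big),\\
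P_t&=\kappa^3I_2\Big(\int_{\Delta_t}\rho(w,u)\rho(u,v)\,k_w\otimes k_v\,du\,dw\,dv\Big),\\
Q_t&=\kappa^3I_2\Big(\int_{\Delta_t}\rho(u,v)\rho(v,w)\,k_u\otimes k_w\,du\,dw\,dv\Big),\\
c_t&=\kappa^3\int_{\Delta_t}\rho(u,v)\rho(v,w)\rho(w,u)\,du\,dw\,dv.
\end{aligned}$$

**Theorem 3** ([11, Theorem 3], corrected). *Almost surely,*
$$\begin{aligned}
Z_t^2&=2\int_0^tZ_s\,\delta Z_s+t^{2H}+8S_t(1),\\
Z_t^3&=3\int_0^tZ_s^2\,\delta Z_s+6H\int_0^ts^{2H-1}Z_s\,ds+24S_t(Z)+48P_t+24Q_t+24c_t.
\end{aligned}$$

**Proof.** Let $f_t^{(n)}$ be the kernel of the $n$th power of the Hilbert–Schmidt operator with kernel $f_t$. By (2),
$$f_t^{(2)}=\kappa^2\int_{[0,t]^2}\rho(u,v)\,k_u\otimes k_v\,du\,dv,\qquad f_t^{(3)}=\kappa^3\int_{[0,t]^3}\rho(u,v)\rho(v,w)\,k_u\otimes k_w\,du\,dv\,dw.$$
Likewise $\langle f_t,f_t^{(2)}\rangle=\kappa^3\int_{[0,t]^3}\rho(u,v)\rho(v,w)\rho(w,u)\,du\,dv\,dw$ and $2\|f_t\|^2=t^{2H}$.

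The product formula [7] states that $I_p(f)I_q(g)=\sum_rr!\binom pr\binom qrI_{p+q-2r}(f\otimes_rg)$ for symmetric $f$ and $g$, where $\otimes_r$ contracts $r$ variables. It gives
$$Z_t^2=I_4(f_t^{\otimes2})+4I_2(f_t^{(2)})+t^{2H}\tag{6}$$
and
$$\begin{aligned}
Z_tI_4(f_t^{\otimes2})&=I_6(f_t^{\otimes3})+8I_4(f_t\otimes f_t^{(2)})+8I_2(f_t^{(3)})+2t^{2H}Z_t,\\
Z_tI_2(f_t^{(2)})&=I_4(f_t\otimes f_t^{(2)})+4I_2(f_t^{(3)})+2\langle f_t,f_t^{(2)}\rangle.
\end{aligned}$$
Therefore
$$Z_t^3=I_6(f_t^{\otimes3})+12I_4(f_t\otimes f_t^{(2)})+3t^{2H}Z_t+24I_2(f_t^{(3)})+8\langle f_t,f_t^{(2)}\rangle.\tag{7}$$

Write $t^{2H}=2H\int_0^ts^{2H-1}ds$. Then every kernel in (6) and (7) is the integral of a nonnegative function over $[0,t]^2$ or $[0,t]^3$. Split each integral according to which time variable is largest. Each piece is dominated by the whole kernel, so it is square integrable. By (b),
$$\begin{aligned}
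I_{2n+2}(f_t^{\otimes(n+1)})&=(n+1)\int_0^tI_{2n}(f_s^{\otimes n})\,\delta Z_s\qquad(n=1,2),\\
I_4(f_t\otimes f_t^{(2)})&=\int_0^tI_2(f_s^{(2)})\,\delta Z_s+2S_t(Z),\\
t^{2H}Z_t&=\int_0^ts^{2H}\,\delta Z_s+2H\int_0^ts^{2H-1}Z_s\,ds,
\end{aligned}$$
and
$$I_2(f_t^{(2)})=2S_t(1),\qquad I_2(f_t^{(3)})=2P_t+Q_t,\qquad\langle f_t,f_t^{(2)}\rangle=3c_t.$$
Here we have moved the bounded operators $I_n$ through time integrals. These are Bochner integrals for almost every $(y_1,y_2)$, because $\|f_s\|$ and $\|f_s^{(2)}\|$ are bounded in $s$, and $f_t$ and $f_t^{(2)}$ are finite almost everywhere.

Substitute these identities into (6) and (7). By (6) at time $s$, the three $\delta Z$ integrals arising in (7) add up to $3\int_0^tZ_s^2\,\delta Z_s$. ∎

**Comparison with the statement in the 2006 arXiv version of [11].** In the formula for the square, the inner integral is misprinted there as $\int_{y_1}^udu$. Read its upper limit as $t$ and evaluate the second kernel at $(v,y_2)$. The term then equals $4I_2(f_t^{(2)})=8S_t(1)$, as above.

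The printed formula for the cube has $12H$ in place of $6H$. It also has $72P_t'$ in place of $48P_t+24Q_t$, where $P_t'$ is $P_t$ with the extra restriction $u>y_1$. That version is false for $t>0$, as we now check.

The two right-hand sides differ by $I_2$ of the kernel $6H\int_0^ts^{2H-1}f_s\,ds$ plus a linear combination of the kernels of $P_t$, $P_t'$ and $Q_t$. By Cauchy–Schwarz, $\int_0^t\rho(u,v)\rho(v,w)\,dv$ is bounded. So those three kernels are at most $C(K_11)^{\otimes2}$, which is locally bounded on $(0,t)^2$. On the other hand, Fatou's lemma shows that $\int_0^ts^{2H-1}f_s(y_1,y_2)\,ds\to\infty$ as $(y_1,y_2)\to(y,y)$ with $0<y<t$, since $\int_y^s(u-y)^{H-2}du=\infty$ for $s>y$. The symmetrized kernel of the difference is therefore nonzero.
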